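\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cP}{\mathscr{P}}

\title[A relation in supergroup cohomology]{A short proof of a relation in the
cohomology of a family of finite supergroup schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Benson and Pevtsova on the vanishing of
certain products in the cohomology of
$(\bbG_a^-\times\bbG_a^-)\rtimes(\bbG_{a(r)}\times(\bbZ/p)^s)$. No spectral
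sequences are used. The proof rests on a fact which holds for every finite
supergroup scheme in odd characteristic $p$: if a class $u$ of degree $(1,0)$
annihilates a class $z$, then $\beta\cP^0(u)$ annihilates $z^{p-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Theorems on the detection of nilpotence in cohomology often depend on the
vanishing of a product which has the Bockstein of a degree one class as a
factor. For finite groups, the detection theorem is due to
Quillen~\cite{Quillen} and the vanishing theorem to Serre~\cite{Serre}. Their
counterparts for unipotent finite group schemes were found by Suslin,
Friedlander and Bendel~\cite{SFB} in the infinitesimal case, and by
Bendel~\cite{Bendel} in general. Benson, Iyengar, Krause and
Pevtsova~\cite{BIKP} proved a detection theorem for unipotent finite supergroup
schemes, and one case of their argument is the subject of a separate paper of
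Benson and Pevtsova~\cite{BP}. The purpose of this note is to give a short proof
of the main theorem of that paper, \cite[Theorem~8.1]{BP}.

\begin{theorem}[Theorem~\ref{th:main}]\label{th:intro}
Let $k$ be a field of odd characteristic $p$. Suppose that
$H=\bbG_{a(r)}\times(\bbZ/p)^s$, with $r+s\ge 1$, acts faithfully on
$\bbG_a^-\times\bbG_a^-$, and put $G=(\bbG_a^-\times\bbG_a^-)\rtimes H$. Then
some non-zero class $\zeta\in H^{1,1}(G,k)$ satisfies
\[ \beta\cP^0(u)\,\zeta^{p^{r+s-1}(p-1)}=0
   \qquad\text{for every } u\in H^{1,0}(G,k). \]
\end{theorem}

The proof in \cite{BP} compares two spectral sequences converging to
$H^{*,*}(G,k)$. It draws on a separate calculation of the differentials for
$H=\bbG_{a(1)}$, on the invariants of $H$ in a polynomial ring, and on the rank
varieties of symmetric powers. We replace all of this by the following general
statement.

\begin{proposition}[Proposition~\ref{pr:key}]\label{pr:intro}
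Let $G$ be any finite supergroup scheme over $k$, let $u\in H^{1,0}(G,k)$, and
let $z\in H^{*,*}(G,k)$ be homogeneous. If $uz=0$ then
$\beta\cP^0(u)\,z^{p-1}=0$.
\end{proposition}

Applying a Steenrod operation to the relation $uz=0$ gives
$\beta\cP^0(u)\,z^p=0$, so the point is to save one factor of $z$. This is done
by letting $G$ act on $k[T]$ by translation through $u$. The relation $uz=0$
makes $z$ the leading coefficient of a class with values in the linear
polynomials. Then $z^{p-1}$ is the leading coefficient of a class with values in
the polynomials of degree at most $p-1$, and $\beta\cP^0(u)$ annihilates every
such leading coefficient. Theorem~\ref{th:intro} is the case
$z=\zeta^{p^{r+s-1}}$.

Several ingredients come from earlier work. From \cite{BP} we keep the initial
quadratic relation, which occurs there as a differential $d_2$, and the use of
Steenrod operations to propagate a relation, a method going back to
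\cite{Serre}. Our module of polynomials of degree at most $p-1$ is a form of the
symmetric power $S^{p-1}(V^\#)$ studied in \cite[\S7]{BP}. Raising a lift to the
power $p-1$ is in the spirit of Kudo's transgression theorem
\cite[Theorem~3.4]{May} and of the differential $d_p$ in \cite[\S5]{BP}. The
two exact sequences in Section~\ref{se:key} splice to a version of the classical
two-fold extension representing the Bockstein of a homomorphism to $\bbZ/p$.
For the related description of Bocksteins by Massey products, see
Kraines~\cite{Kraines} and \cite[Remark~11.11]{May}; for connecting maps of
similar modules over profinite groups, see \cite{LLSWW}. We have not found
Proposition~\ref{pr:intro} in the literature.

Throughout, $k$ is a field of odd characteristic $p$. In $H^{m,j}(G,k)$, the
cohomological degree is $m$ and the internal degree is $j\in\bbZ/2$. Our
references for supergroup schemes and group schemes are \cite{BIKP} and
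\cite{Jantzen}. Numbered references to \cite{BIKP,BP} are to the arXiv versions.

\section{Semidirect products}\label{se:semidirect}

We compute cohomology from the cobar complex. Thus $H^{1,0}(G,k)$ and
$H^{1,1}(G,k)$ are the spaces of even and odd primitive elements of $k[G]$, or
equivalently, of homomorphisms from $G$ to $\bbG_a$ and to $\bbG_a^-$. We write
$[f]$ for the class of a cocycle $f$.

Let $H$ and $G$ be as in Theorem~\ref{th:intro}, and put $n=r+s$. The action of
$H$ is given by a two dimensional representation. As $H$ is unipotent, there are
odd coordinates $x,y$ on $\bbG_a^-\times\bbG_a^-$ in which it reads
\[ h\cdot(x,y)=(x+\ell(h)y,\ y) \]
for a homomorphism $\ell\colon H\to\bbG_a$. Faithfulness says that $\ell$ has
trivial kernel, so that it is a closed embedding. In other words, $\ell$
generates the algebra $k[H]$. The group law of $G$ is
\[ (x,y,h)(x',y',h')=(x+x'+\ell(h)y',\ y+y',\ hh'). \]
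So in $k[G]=\Lambda(x,y)\otimes k[H]$ the elements $y$ and $\ell^{p^i}$ are
primitive, while
\begin{equation}\label{eq:coproduct}
\Delta(x)=x\otimes 1+\ell\otimes y+1\otimes x.
\end{equation}
Set $\zeta=[y]\in H^{1,1}(G,k)$ and $\lambda_i=[\ell^{p^i}]\in H^{1,0}(G,k)$ for
$i\ge 0$.

\begin{lemma}\label{le:degree-one}
We have $\zeta\ne 0$ and $\lambda_0\zeta=0$. The classes
$\lambda_0,\dots,\lambda_{n-1}$ are a basis of $H^{1,0}(G,k)$.
\end{lemma}

\begin{proof}
There are no non-zero coboundaries in degree one, so $\zeta\ne0$. By
\eqref{eq:coproduct}, the cocycle $\ell\otimes y$ representing $\lambda_0\zeta$
is, up to sign, the coboundary of $x$.

Since $\ell$ generates the $p^n$-dimensional algebra $k[H]$, its powers
$1,\ell,\dots,\ell^{p^n-1}$ are linearly independent. Hence so are
$\lambda_0,\dots,\lambda_{n-1}$. The primitive elements of $\Lambda(x,y)$ are
odd, so every homomorphism $G\to\bbG_a$ factors through $H$. Thus
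$H^{1,0}(G,k)=H^1(H,k)$, and this has dimension $n$ because the group algebra of
$H$ is isomorphic to $k[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)$.
\end{proof}

\section{Steenrod operations}\label{se:Steenrod}

The cohomology of an affine supergroup scheme $G$ carries natural operations
\[ \cP^i\colon H^{m,j}(G,k)\to H^{m+2i(p-1),j}(G,k),\qquad
   \beta\cP^i\colon H^{m,j}(G,k)\to H^{m+2i(p-1)+1,j}(G,k), \]
where $i\in\bbZ$ for $j$ even and $i\in\bbZ+\frac12$ for $j$ odd. These are the
operations of May~\cite[Theorem~11.8]{May} (see also
Wilkerson~\cite{Wilkerson}), indexed as in \cite[\S4]{BIKP}. We need three
standard properties.
\begin{enumerate}
\item[(i)] For $z\in H^{m,j}(G,k)$, we have $\cP^i(z)=0$ if $i<0$ or $i>m/2$,
and $\cP^i(z)=z^p$ if $i=m/2$.
\item[(ii)] The Cartan formula holds:
$\cP^t(zz')=\sum_i\cP^i(z)\cP^{t-i}(z')$.
\item[(iii)] In the cohomology of $\bbG_a=\operatorname{Spec}k[T]$ we have
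$\cP^0[T]=[T^p]$ and $\beta\cP^0[T]=\pm[C]$, where $C$ is the reduction modulo
$p$ of
\[ C(a,b)=\frac{(a+b)^p-a^p-b^p}{p}\in\bbZ[a,b]. \]
\end{enumerate}
For (iii), see \cite[I.4.20--27]{Jantzen} and \cite[\S1]{SFB}. The formulas are
often stated for the Frobenius kernels $\bbG_{a(r)}$, which is equivalent, since
these together detect $H^*(\bbG_a,k)$. The sign depends on conventions and plays
no role here. The cocycle condition for $C$ is the identity
\begin{equation}\label{eq:cocycle}
C(T+a,b)-C(T,a+b)+C(T,a)=C(a,b),
\end{equation}
which is immediate after multiplying by $p$ in $\bbZ[T,a,b]$. By naturality,
every homomorphism $f\colon G\to\bbG_a$ satisfies
\begin{equation}\label{eq:natural}
\cP^0[f]=[f^p],\qquad \beta\cP^0[f]=\pm f^*[C].
\end{equation}

\begin{lemma}\label{le:Frobenius}
Let $f\colon G\to\bbG_a$ be a homomorphism and let $\zeta\in H^{1,1}(G,k)$. If
$[f]\,\zeta=0$, then $[f^{p^i}]\,\zeta^{p^i}=0$ for all $i\ge0$.
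\end{lemma}

\begin{proof}
Suppose that $[f^q]\,\zeta^q=0$, where $q$ is a power of $p$. By (i), the only
$\cP^i$ which can be non-zero on $H^{1,0}(G,k)$ is $\cP^0$. So (i), (ii) and
\eqref{eq:natural} give
\[ 0=\cP^{q/2}\bigl([f^q]\,\zeta^q\bigr)
    =\cP^0[f^q]\,\cP^{q/2}(\zeta^q)=[f^{pq}]\,\zeta^{pq}, \]
and the lemma follows by induction.
\end{proof}

\section{A computation with polynomials}\label{se:key}

\begin{proposition}\label{pr:key}
Let $G$ be any finite supergroup scheme over $k$, let $u\in H^{1,0}(G,k)$, and
let $z\in H^{*,*}(G,k)$ be homogeneous. If $uz=0$ then
$\beta\cP^0(u)\,z^{p-1}=0$.
\end{proposition}

\begin{proof}
Let $\bbG_a$ act on $k[T]$, placed in even degree, by $a\cdot F(T)=F(T+a)$.
Write $u=[f]$, and let $G$ act through $f\colon G\to\bbG_a$. The polynomials of
degree at most $d$ form a submodule $M_d$, and the coefficient of $T^d$ is a
module homomorphism $\pi_d\colon M_d\to k$. We shall use the fact that
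connecting maps commute with right multiplication by $H^{*,*}(G,k)$.

Since $a\cdot T-T=a$, the connecting map of
\[ 0\to k\to M_1\xrightarrow{\ \pi_1\ }k\to0 \]
sends $1$ to $u$, and hence sends $z$ to $uz=0$. So $z=(\pi_1)_*(w)$ for some
$w\in H^{*,*}(G,M_1)$. The cup product, followed by multiplication of
polynomials $M_1^{\otimes(p-1)}\to M_{p-1}$, gives a class
$w^{p-1}\in H^{*,*}(G,M_{p-1})$. Leading coefficients multiply, and therefore
\begin{equation}\label{eq:lift}
(\pi_{p-1})_*(w^{p-1})=z^{p-1}.
\end{equation}

Now let $\delta$ and $\delta'$ be the connecting maps of the exact sequences
\[ 0\to M_{p-2}\to M_{p-1}\xrightarrow{\ \pi_{p-1}\ }k\to0,\qquad
   0\to k\to M_{p-1}\xrightarrow{\ d/dT\ }M_{p-2}\to0. \]
By \eqref{eq:lift} we have $\delta(z^{p-1})=0$, so that
\[ \delta'\delta(1)\,z^{p-1}=\delta'\delta(z^{p-1})=0. \]

It remains to identify $\delta'\delta(1)$. Both sequences are pulled back from
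$\bbG_a$, so we compute there. The class $\delta(1)$ is represented by the
cocycle
\[ a\longmapsto (T+a)^{p-1}-T^{p-1}=\frac{d}{dT}\,C(T,a). \]
This lifts along $d/dT$ to the cochain $a\mapsto C(T,a)\in M_{p-1}$, whose
coboundary is the left hand side of \eqref{eq:cocycle}, and so equals $C(a,b)$.
Over $G$ we therefore have $\delta'\delta(1)=f^*[C]=\pm\beta\cP^0(u)$, by
\eqref{eq:natural}.
\end{proof}

\section{Proof of the main theorem}\label{se:proof}

\begin{theorem}\label{th:main}
Let $G=(\bbG_a^-\times\bbG_a^-)\rtimes H$, where
$H=\bbG_{a(r)}\times(\bbZ/p)^s$ acts faithfully and $r+s\ge1$. The non-zero
class $\zeta\in H^{1,1}(G,k)$ of Section~\ref{se:semidirect} satisfies
$\beta\cP^0(u)\,\zeta^{p^{r+s-1}(p-1)}=0$ for every $u\in H^{1,0}(G,k)$.
\end{theorem}

\begin{proof}
Lemmas~\ref{le:degree-one} and~\ref{le:Frobenius} give
$\lambda_i\zeta^{p^i}=0$ for all $i\ge0$. Every $u\in H^{1,0}(G,k)$ is a linear
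combination of $\lambda_0,\dots,\lambda_{r+s-1}$, so $u\,\zeta^{p^{r+s-1}}=0$.
Now apply Proposition~\ref{pr:key} with $z=\zeta^{p^{r+s-1}}$.
\end{proof}

The same argument applies directly to the quotients which arise in \cite{BIKP},
with no reduction to a semidirect product.

\begin{corollary}\label{co:quotient}
Let $G$ be a finite supergroup scheme with a quotient $G/N=\bbG_a^-\times H$,
where $H=\bbG_{a(r)}\times(\bbZ/p)^s$, and let $\zeta\in H^{1,1}(G,k)$ be
inflated from a generator of $H^{1,1}(\bbG_a^-,k)$. If inflation
$H^{2,1}(G/N,k)\to H^{2,1}(G,k)$ is not injective, then there is a non-zero
homomorphism $\ell\colon H\to\bbG_a$ such that
$\beta\cP^0(u)\,\zeta^{p^{r+s-1}(p-1)}=0$ for every $u$ in the span of the
inflated classes $[\ell^{p^i}]$, $0\le i<r+s$. If $\ell$ has trivial kernel and
inflation is surjective in degree $(1,0)$, this span is all of $H^{1,0}(G,k)$.
\end{corollary}

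\begin{proof}
By the K\"unneth theorem, $H^{2,1}(G/N,k)=H^1(H,k)\,\zeta$. So $[\ell]\,\zeta=0$
in $H^{2,1}(G,k)$ for some $\ell\ne0$, and Lemma~\ref{le:Frobenius} and
Proposition~\ref{pr:key} apply as before. If $\ell$ has trivial kernel, the
classes $[\ell^{p^i}]$ with $0\le i<r+s$ span $H^1(H,k)$, by the proof of
Lemma~\ref{le:degree-one}.
\end{proof}

\begin{remark}
In \cite[Corollary~8.2]{BP} the relation is stated for all $u\in H^{1,0}(G,k)$,
assuming that $G$ is unipotent and inflation is bijective on $H^{1,*}$, but with
no condition on $\ell$. Some such condition is needed. Take
\[ G=\bigl((\bbG_a^-\times\bbG_a^-)\rtimes\bbG_{a(1)}\bigr)\times\bbZ/p, \]
with $\bbG_{a(1)}$ acting faithfully, and let $N$ be the central copy of
$\bbG_a^-$. Inflation from $G/N$ is bijective on $H^{1,*}$ and kills
$\lambda_0\zeta$. The class $\zeta$ spans $H^{1,1}(G,k)$, and it is not
nilpotent because the homomorphism $y$ to $\bbG_a^-$ splits. So for
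$0\ne u\in H^1(\bbZ/p,k)$, the K\"unneth theorem gives
$\beta\cP^0(u)\,\zeta^m\ne0$ for all $m$.
\end{remark}

\end{document}
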